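\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\p{\mathfrak p}
\def\m{\mathfrak m}
\def\B{\mathcal B}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{remark*}{Remark}

\title{THE HODGE LOCUS OF TWO LINEAR CYCLES AND A CONJECTURE OF MOVASATI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hodge locus of the class $[\Pi_1]+\lambda[\Pi_2]$, where $\Pi_1,\Pi_2$ are $k$-planes in a smooth hypersurface of $\P^{2k+1}$. Movasati conjectured that for cubics, and planes meeting in dimension $k-3$, this locus has one dimension more than the locus where both planes deform. Kloosterman found counterexamples for $k\ge5$. The principal cases $k=3,4$, in which the tangent space is always larger, remained open. We prove that the conjecture fails at every such cubic sixfold and eightfold, for every $\lambda\neq0,1$. At a general point the Hodge locus is a double structure on the smaller locus.

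The main tool is a closed formula for the second order terms of the periods, valid in every degree and dimension. Together with the Nakayama lemma it gives the multiplicity of the Hodge locus at a general hypersurface containing two planes in any relative position. It also shows the existence of the embedded components expected by Kloosterman.
\end{abstract}

\tableofcontents

\section{Statement of the results}

Let $S$ be the polynomial ring over $\C$ in $2k+2$ variables, and let $X=\{F=0\}\subset\P^{2k+1}$, $F\in S_d$, be a smooth hypersurface containing two $k$-planes $\Pi_1,\Pi_2$. Suppose that $\Pi_0=\Pi_1\cap\Pi_2$ has dimension $k-c$, where $1\le c\le k+1$. We assume that
$$\delta=kd-2k-2\ge1 .$$
This excludes only degrees $d\le 2$, cubic and quartic surfaces, and cubic fourfolds.

For $\lambda\in\Q^*$ let $V_\lambda\subset(S_d,F)$ be the Hodge locus of $[\Pi_1]+\lambda[\Pi_2]$. It is the germ of analytic scheme along which the flat transport of this class stays of type $(k,k)$. It contains the smooth germ $Z$ of hypersurfaces to which both planes deform. If $V_\lambda$ has larger dimension than $Z$, the Hodge conjecture predicts new algebraic cycles on hypersurfaces which have lost the planes. Extensive computations at the Fermat cubic \cite{M1,M2} led Movasati to the following statement, see \cite[Conjecture 19.1(2)]{M3}.

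\begin{conjecture*}
If $d=c=3$, then $\dim V_\lambda=\dim Z+1$ for every $\lambda\in\Q^*$.
\end{conjecture*}

Kloosterman \cite{K1} proved this for $\lambda=1$ and gave counterexamples for $k\ge5$. For $k=3,4$ he showed that the tangent space of $V_\lambda$ is always larger than that of $Z$, so that either the conjecture holds or $V_\lambda$ is non-reduced. These two cases, cubic sixfolds and eightfolds, are posed again as a conjecture in \cite{M4} and \cite[Section 5]{M5}. For $c=1$ the same alternative is left open in \cite{K2} when $(k,d)=(2,4),(2,5),(3,3),(4,3)$.

Put $n=k+1-c$ and choose coordinates $x=(x_1,\dots,x_c)$, $y=(y_1,\dots,y_c)$, $u=(u_1,\dots,u_n)$, $w=(w_1,\dots,w_n)$ such that
$$\Pi_1=\{y=w=0\},\qquad \Pi_2=\{x=w=0\}.$$
The ideal of $\Pi_1\cup\Pi_2$ is $J=(x_iy_j,\,w_a)$, so
\begin{equation}\label{F}
F=\sum_{i,j=1}^c x_iy_jL_{ij}+\sum_{a=1}^n w_aP_a,\qquad \deg L_{ij}=d-2,\quad \deg P_a=d-1 .
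\end{equation}
We write $\Delta=\det(L_{ij})$, and $C_{ij}$ for the cofactor of $L_{ij}$. We call $X$ \emph{general} if $F$ lies in a suitable dense Zariski open subset of $J_d$, independent of $\lambda$. Throughout the paper
\begin{equation}\label{mu}
\mu=(-1)^c\lambda,\qquad \mu\neq0,-1 .
\end{equation}

The main results are stated in the first sub-section below. The other two contain the statements from which they are derived.

\subsection{Hodge loci}

\begin{theorem}\label{main}
Let $d=c=3$, $k\ge3$ and $\lambda\neq0,1$.
\begin{itemize}
\item[(a)] For every $X$ one has $\dim V_\lambda=\dim Z$.
\item[(b)] If $k=3$ or $4$, and $\Delta$ does not vanish identically on $\Pi_0$, then $V_\lambda$ is the divisor $2Z$ in a smooth germ of dimension $\dim Z+1$.
\item[(c)] If $k=3$ and $\Delta$ vanishes at the point $\Pi_0$, then $V_\lambda$ has exactly two irreducible components, both of codimension $8$. One is $Z$, with multiplicity two, and the other is reduced.
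\end{itemize}
\end{theorem}

Hence, for $k\geq 3$, Movasati's conjecture holds only for $\lambda=1$. The next theorem covers all degrees, dimensions and positions of the planes.

\begin{theorem}\label{general}
Let $X$ be general and $\lambda\ne0,(-1)^{c+1}$. Then $(V_\lambda)_{\rm red}=Z$. Moreover $V_\lambda=Z$ as schemes, except in the following cases:
$$
\begin{array}{l|c}
(k,d,c)&\text{multiplicity along }Z\\ \hline
(1,d,1)\ \text{with}\ d\ge5,\ (2,5,1),\ (2,4,2),\ (3,3,3),\ (4,3,3)&2\\
(2,4,1),\ (3,3,1),\ (4,3,1),\ (4,3,2)&3\\
(3,3,2)&4
\end{array}
$$
\end{theorem}

\begin{theorem}\label{embedded}
Let $c=1$ and $\lambda\ne0,1$. Suppose either that $d\ge6$, $k\ge2$, or that $d=5$, $k\ge3$ and the span of the quartics $P_a|_{\Pi_0}$ contains no non-zero square. Then $(V_\lambda)_{\rm red}=Z$, and $V_\lambda$ is generically reduced. It has an embedded component through $F$ if and only if $L_{11}\,g$ lies in the ideal of the $P_a|_{\Pi_0}$ for some non-zero quadratic form $g$ on $\Pi_0$. This is the case whenever $F=F_1(x,y)+F_2(u,w)$.
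\end{theorem}

\begin{remark*}\rm\mbox{}
\begin{enumerate}
\item The cases of multiplicity one in Theorem \ref{general} are due to Villaflor \cite{V2} and Kloosterman \cite{K1,K2}, for some triples up to finitely many unspecified values of $\lambda$. Non-reducedness for $k=1$ is also known, see Maclean \cite{Mac} for $d=5$ and the account of Dan's theorem in \cite[Section 3]{K2}. The new cases are the nine triples with $k\ge2$ in the table. They include the four left open in \cite{K2}.
\item An embedded component at special hypersurfaces with $c=1$, $d\geq 5$ was expected in \cite{K2}. Theorem \ref{embedded} confirms this. For $d\geq 6$ it applies to the Fermat hypersurface. For $d=5$ its hypothesis holds for general $P_a$, by counting dimensions.
\item With the planes used in \cite{M1,M2}, the Fermat cubic has $L_{ij}|_{\Pi_0}=0$, so it is not covered by Theorem \ref{main}(b). We show in Section \ref{final} that $V_\lambda$ is obstructed there in order at most five for $k=3$, and at most four for $k=4$. The machine computations in the full family \cite[Theorem 2]{M1} establish smoothness to orders four and three, respectively. They stop one order short.
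\item Parts (a) and (b) of Theorem \ref{main} hold with the same proof for $d=4$, $c=2$, $\lambda\neq0,-1$, with $k\ge2$ in (a) and $k=2$ in (b).
\end{enumerate}
\end{remark*}

\subsection{Periods up to order two}

Let $\Omega$ be the contraction of $dy\wedge dw\wedge dx\wedge du$ with the Euler field, and let $T_1,T_2\subset\P^{2k+1}\setminus X$ be the Leray tubes over $\Pi_1,\Pi_2$. By Griffiths' theorem \cite{G}, the residues of the forms $H\Omega/F^k$, $H\in S_\delta$, span the term $F^{k+1}$ of the Hodge filtration on the primitive cohomology of $X$. Thus the ideal of $V_\lambda$ is generated by the periods
$$\phi_H(F')=-\frac1{k\kappa}\int_{T_1+\lambda T_2}\frac{H\,\Omega}{F'^{\,k}},\qquad H\in S_\delta,$$
where $F'$ is close to $F$ and $\kappa\ne0$ is the constant of Lemma \ref{periods}. They vanish at $F$, and we expand
$$\phi_H(F+tG)=t\,M_1(H,G)+\tfrac12t^2M_2(H,G)+O(t^3),\qquad G\in S_d .$$

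Both coefficients will be expressed on $\Pi_0$. Put
$$R_0=\C[u]/(P_1|_{\Pi_0},\dots,P_n|_{\Pi_0}),\qquad e=d-c(d-2).$$
The ring $R_0$ is a complete intersection with socle in degree $n(d-2)=\delta+e$. Let $\rho_0:R_0\to\C$ be its Grothendieck residue. Define
$$K=\{g\in(R_0)_e:\ \Delta g=0\text{ in }R_0\},$$
so that $K=0$ if $e<0$. We represent $g\in K$ by a form in $u$ depending linearly on $g$. Then
\begin{equation}\label{sigma}
\Delta g=\sum_a\sigma_aP_a\quad\text{on }\Pi_0
\end{equation}
for unique linear forms $\sigma_a(u)$, which depend linearly on $g$.

\begin{theorem}\label{second}
There is an isomorphism $T_FV_\lambda/T_FZ\cong K$. If $G\in T_FV_\lambda$ corresponds to $g\in K$, then
\begin{align}
M_2(w_aE,G)&=\mu(1+\mu)\,\rho_0(E\,g\,\sigma_a), &&E\in S_{\delta-1},\label{M2a}\\
M_2(x_iy_jE,G)&=-\mu(1+\mu)\,\rho_0(E\,g^2\,C_{ij}), &&E\in S_{\delta-2}.\label{M2b}
\end{align}
\end{theorem}

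The first assertion refines the tangent space computations of \cite{K1,K2}. The coefficient $M_2$ is a form of the second order invariant introduced by Maclean \cite{Mac}, which was applied to pairs of linear cycles in Fermat varieties in \cite{DV}. For $d=c=3$ the right-hand sides of (\ref{M2a}), (\ref{M2b}) vanish at the Fermat point, so it is essential to have them for arbitrary $X$.

\subsection{The ideal of periods}

Let $\mathcal Q\subset\Sym^2K^*$ be the span of the quadratic forms (\ref{M2a}), (\ref{M2b}). By duality in $R_0$, it is spanned by the coordinates of the elements $g\sigma_a$ and $g^2C_{ij}$ of $R_0$, viewed as functions of $g\in K$. In particular $K$ and $\mathcal Q$ depend only on the restrictions of $P_a$ and $L_{ij}$ to $\Pi_0$, and not on $\lambda$.

\begin{theorem}\label{ideal}
The scheme $V_\lambda$ lies in a smooth germ $W$ of dimension $\dim Z+\dim K$. Let $\B\subset\p$ be the ideals of $V_\lambda$ and $Z$ in $W$.
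\begin{itemize}
\item[(a)] If the forms in $\mathcal Q$ have no common zero in $K\setminus\{0\}$, then $\B$ contains a power of $\p$.
\item[(b)] If $\dim K$ is constant near $F$ in $J_d$, then $\B\subset\p^2$. If moreover $\mathcal Q=\Sym^2K^*$, then $\B=\p^2$.
\end{itemize}
\end{theorem}

The proof recovers an ideal from the lowest order terms of its generators by the Nakayama lemma, as is done for Bautin ideals in \cite[Section 5]{GI}.

\section{Calculation of the first order terms}

For a regular sequence $Q=(Q_1,\dots,Q_m)$ of forms in $m$ variables $v$, let $\Res[E/Q]$ be the Grothendieck residue of $E\,dv/(Q_1\cdots Q_m)$ at the origin. Write $\omega(v)$ for the contraction of $dv=dv_1\wedge\dots\wedge dv_m$ with the Euler field. We use three facts from \cite[Chapter 5, Section 1]{GH}.
\begin{itemize}
\item \emph{Duality.} The residue vanishes on the ideal $(Q)$, and on forms of degree different from $\sum(\deg Q_i-1)$. It induces a perfect pairing on $\C[v]/(Q)$.
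\item \emph{Transformation law.} If $Q'=\mathcal AQ$ is again a regular sequence, for a matrix $\mathcal A$ of forms, then $\Res[E\det\mathcal A/Q']=\Res[E/Q]$.
\item \emph{Bochner--Martinelli formula.} Up to a non-zero factor depending only on $m$, the residue equals $\int_{|v|=1}E\,|Q|^{-2m}\,\omega(\bar Q)\wedge dv$.
\end{itemize}

Put $\tau=(k+1)(d-2)=d+\delta$. The first formula in the next lemma is known, see \cite{CG,V1}. We include a proof because we need the constant to be independent of $F$.

\begin{lemma}\label{periods}
Let $z_0,\dots,z_k,v_0,\dots,v_k$ be coordinates, let $\Omega=\omega(z,v)$, and let $F=\sum z_iQ_i$ define a smooth hypersurface. Let $T$ be the tube over $\Pi=\{z=0\}$. There is a constant $\kappa\ne0$, independent of $F$, such that
\begin{align*}
\int_T\frac{E\,\Omega}{F^{k+1}}&=\kappa\,\Res[E/(Q_0,\dots,Q_k)],&&E\in S_\tau,\\
\int_T\frac{z_iE\,\Omega}{F^{k+2}}&=\frac{\kappa}{k+1}\Res[E/(Q_0,\dots,Q_i^2,\dots,Q_k)],&&E\in S_{\tau+d-1}.
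\end{align*}
On the right, all forms are restricted to $z=0$.
\end{lemma}

\begin{proof}
On $\Pi$ the $Q_i$ are the partial derivatives $\partial F/\partial z_i$, and the other partial derivatives vanish. Hence $Q=Q(0,v)$ has no zero on the sphere $|v|=1$.

The disc $\{[t\bar Q:v]:|t|\le\epsilon\}$ depends only on $[v]\in\Pi$. Since $F(t\bar Q,v)=t|Q|^2+O(t^2)$, for small $\epsilon$ it meets $X$ only at its center, and transversally. The boundaries of these discs represent $T$. The map $j(v)=(\epsilon\bar Q,v)$ winds each circle $\{e^{i\theta}v\}$ of the sphere $d$ times round the corresponding boundary. So it represents $\pm d\,T$, with a sign independent of $F$.

We have
$$j^*\Omega=\epsilon^{k+1}\left(\omega(\bar Q)\wedge dv+(-1)^{k+1}d\bar Q\wedge\omega(v)\right).$$
The $(2k+2)$-form $d\bar Q\wedge dv$ restricts to zero on the sphere. Contracting it with the generator of the circle action, which is tangent to the sphere, gives there
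$$(-1)^{k+1}d\bar Q\wedge\omega(v)=(d-1)\,\omega(\bar Q)\wedge dv .$$
Thus $j^*\Omega$ equals $d\cdot\epsilon^{k+1}\omega(\bar Q)\wedge dv$. Letting $\epsilon\to0$ we get
$$\int_T\frac{E\,\Omega}{F^{k+1}}=\pm\int_{|v|=1}E(0,v)\,\frac{\omega(\bar Q)\wedge dv}{|Q|^{2k+2}},$$
which is the first formula.

Apply it to $F+sz_iE'$, where $E'\in S_{d-1}$. This replaces $Q_i$ by $Q_i+sE'$. Differentiation at $s=0$ gives the second formula for the products $EE'$, $E\in S_\tau$, and these span $S_{\tau+d-1}$.
\end{proof}

We return to (\ref{F}) and put
$$A_j=\sum_ix_iL_{ij},\qquad B_i=\sum_jL_{ij}y_j .$$
By Cramer's rule
\begin{equation}\label{cramer}
x_i\Delta=\sum_jC_{ij}A_j,\qquad y_j\Delta=\sum_iC_{ij}B_i .
\end{equation}
As $X$ is smooth, $(A,P)$ is a regular sequence on $\Pi_1$, and $(B,P)$ is one on $\Pi_2$. The forms $A_j$ vanish on $\Pi_0$, so $P$ is a regular sequence on $\Pi_0$. Its syzygies have degree at least $d-1\ge2$, which gives the uniqueness in (\ref{sigma}).

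Consider the rings
$$R_1=S/(y,w,A,P),\qquad R_2=S/(x,w,B,P),\qquad R_0=S/(x,y,w,P).$$
Let $\rho_1$ be the residue on $\Pi_1$ with denominators $(A,P)$ and volume form $dx\wedge du$. Let $\rho_2$ be the residue on $\Pi_2$ with denominators $(B,P)$ and volume form $dy\wedge du$.

If $Q$ is one of the denominators of $\rho_\nu$, $\nu=0,1,2$, let $\rho_\nu^Q$ be the residue in which $Q$ is replaced by $Q^2$. Then $\rho_\nu^Q(QE)=\rho_\nu(E)$, and $\rho_\nu^Q$ vanishes on multiples of the other denominators. In particular it vanishes on the square of the ideal of denominators. The transformation law, applied to $(A,P)$ and $(x,P)$, and to $(B,P)$ and $(y,P)$, gives
\begin{equation}\label{link}
\rho_\nu(\Delta E)=\rho_0(E),\qquad \rho_\nu^{P_a}(\Delta E)=\rho_0^{P_a}(E),\qquad\nu=1,2 .
\end{equation}

Exchanging $x$ and $y$ multiplies $\Omega$ by $(-1)^c$. Therefore Lemma \ref{periods} yields
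\begin{equation}\label{M1}
M_1(H,G)=\rho_1(HG)+\mu\,\rho_2(HG).
\end{equation}

Let $Z'$ be the scheme-theoretic intersection of the Hodge loci of $[\Pi_1]$ and $[\Pi_2]$. By Lemma \ref{periods} and duality,
$$T_FZ'=\{G\in S_d:\ G=0\text{ in }R_1\text{ and in }R_2\}.$$
The next lemma is also in \cite{K1}.

\begin{lemma}\label{Z}
We have $T_FZ'=(J+(A,B,P))_d=J_d+\mathfrak{gl}_{2k+2}\cdot F$. Consequently $Z'$ is smooth and equals $Z$.
\end{lemma}

\begin{proof}
Let $G\in T_FZ'$. Write $G=\sum\alpha_jA_j+\sum p_aP_a$ on $\Pi_1$ and $G=\sum\beta_iB_i+\sum p'_aP_a$ on $\Pi_2$, with linear coefficients. On $\Pi_0$ we get $\sum(p_a-p'_a)P_a=0$, hence $p_a=p_a'$ there. So $p_a$ and $p'_a$ are restrictions of one linear form. Since $A_j$ vanishes on $\Pi_2$ and $B_i$ on $\Pi_1$, it follows that $G\in J+(A,B,P)$. The opposite inclusion is clear.

Modulo $J$, the derivatives of $F$ with respect to $y_j,x_i,w_a,u_a$ are $A_j,B_i,P_a,0$. This gives the second equality. The map $GL_{2k+2}\times J_d\to S_d$, near $(1,F)$, takes values in $Z'$, and its differential is onto $T_FZ'$. Hence $Z'$ is smooth and is the image of this map, which is $Z$.
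\end{proof}

Since $R_0$ is the quotient of $S$ by the sum of the ideals defining $R_1$ and $R_2$, we also obtain
\begin{equation}\label{codim}
\operatorname{codim}Z=\dim(R_1)_d+\dim(R_2)_d-\dim(R_0)_d .
\end{equation}

\begin{proof}[Proof of the first assertion of Theorem \ref{second}]
Let $G\in T_FV_\lambda$, so that (\ref{M1}) vanishes for all $H\in S_\delta$. Take $H=x_iE$. As $x_i$ vanishes on $\Pi_2$, duality shows that $x_iG=0$ in $R_1$. Likewise $y_jG=0$ in $R_2$.

Hence, for $\nu=1,2$, the functional $E\mapsto\rho_\nu(GE)$ factors through $R_0$. By duality in $R_0$ there is a unique $g_\nu\in(R_0)_e$ with
\begin{equation}\label{g}
\rho_\nu(GE)=\rho_0(g_\nu E)\quad\text{for all }E.
\end{equation}
By (\ref{link}) this means that $G=\Delta g_\nu$ in $R_\nu$. Now (\ref{M1}) gives $g_1=-\mu g_2$. In the common quotient $R_0$ we have $\Delta g_1=G=\Delta g_2$, so $(1+\mu)\Delta g_2=0$. By (\ref{mu}), $g=g_2$ belongs to $K$. The kernel of the map $G\mapsto g$ is $T_FZ$.

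Conversely, let $g\in K$ and put $\Sigma=\sum\sigma_aP_a$. By (\ref{sigma}) the two expressions in
\begin{equation}\label{G}
G=-\mu\Delta g+(1+\mu)\Sigma\quad\text{on }\Pi_1,\qquad G=\Delta g\quad\text{on }\Pi_2
\end{equation}
agree on $\Pi_0$. So there is $G\in S_d$ with these restrictions. By (\ref{link}) and (\ref{M1}) it lies in $T_FV_\lambda$, and it is mapped to $g$.
\end{proof}

\section{Calculation of the second order terms}

Here we finish the proof of Theorem \ref{second}. From the definition of $\phi_H$,
$$M_2(H,G)=-\frac{k+1}{\kappa}\int_{T_1+\lambda T_2}\frac{HG^2\,\Omega}{F^{k+2}} .$$
If $H\in J$, the second formula of Lemma \ref{periods} applies to both tubes. We obtain
\begin{align}
-M_2(w_aE,G)&=\rho_1^{P_a}(EG^2)+\mu\,\rho_2^{P_a}(EG^2),\label{a}\\
-M_2(x_iy_jE,G)&=\rho_1^{A_j}(x_iEG^2)+\mu\,\rho_2^{B_i}(y_jEG^2).\label{b}
\end{align}

We first check that for $G\in T_FV_\lambda$ these numbers depend only on $g$. Add to $G$ an element $G'$ of $T_FZ$. By Lemma \ref{Z},
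$$G'\equiv\sum\alpha_jA_j+\sum\beta_iB_i+\sum p_aP_a \pmod J$$
with linear coefficients. On each plane, $G'^2$ lies in the square of the ideal of denominators, so it contributes nothing. The term $2GG'$ changes (\ref{a}) by $2M_1(Ep_a,G)=0$. It changes (\ref{b}) by
$$2\rho_1(x_iE\alpha_jG)+2\mu\rho_2(y_jE\beta_iG).$$
This is zero because $x_iG=0$ in $R_1$ and $y_jG=0$ in $R_2$. We may therefore take $G$ as in (\ref{G}).

\medskip
\noindent{\bf The case $H=w_aE$.} On $\Pi_1$ we have
$$G^2=\Delta g\left(\mu^2\Delta g-2\mu(1+\mu)\Sigma\right)+(1+\mu)^2\Sigma^2 ,$$
and $\rho_1^{P_a}$ vanishes on multiples of $\Sigma^2$. We apply (\ref{link}) and then use $\Delta g=\Sigma$ on $\Pi_0$:
\begin{align*}
\rho_1^{P_a}(EG^2)&=-(\mu^2+2\mu)\,\rho_0^{P_a}(Eg\Sigma)=-(\mu^2+2\mu)\,\rho_0(Eg\sigma_a),\\
\rho_2^{P_a}(EG^2)&=\rho_0^{P_a}(Eg\Sigma)=\rho_0(Eg\sigma_a).
\end{align*}
So the right-hand side of (\ref{a}) is $-\mu(1+\mu)\rho_0(Eg\sigma_a)$. This is (\ref{M2a}).

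\medskip
\noindent{\bf The case $H=x_iy_jE$.} Now all the $P_a$ are unsquared denominators, so $\Sigma$ can be dropped from (\ref{G}). By (\ref{cramer}) and (\ref{link}),
\begin{align*}
\rho_1^{A_j}(x_iEG^2)&=\mu^2\rho_1^{A_j}(x_i\Delta\cdot\Delta g^2E)=\mu^2\rho_1(C_{ij}\Delta g^2E)=\mu^2\rho_0(Eg^2C_{ij}),\\
\rho_2^{B_i}(y_jEG^2)&=\rho_2^{B_i}(y_j\Delta\cdot\Delta g^2E)=\rho_2(C_{ij}\Delta g^2E)=\rho_0(Eg^2C_{ij}).
\end{align*}
Substitution in (\ref{b}) gives (\ref{M2b}). Theorem \ref{second} is proved. \qed

\section{The Nakayama lemma and the ideal of periods}\label{nak}

In this section we prove Theorem \ref{ideal}. We begin by fixing the planes.

By Lemma \ref{Z} there is a smooth germ $\Gamma\subset GL_{2k+2}$ through the identity such that $\xi\mapsto\xi\cdot F$ maps $T_1\Gamma$ isomorphically onto $T_FZ/J_d$. Let $N$ be a complement of $T_FZ$ in $S_d$. The action map $\Gamma\times(J_d\oplus N)\to S_d$ is a local isomorphism at $(1,F)$.

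A linear substitution close to the identity transforms the periods $\phi_H$ linearly among themselves. So in these coordinates $V_\lambda$ is the product of $\Gamma$ and a subscheme of $J_d\oplus N$, while $Z=\Gamma\times J_d$. From now on we omit the factor $\Gamma$. Thus the ambient space is $J_d\oplus N$, and $Z$ is the germ of $J_d$. Theorem \ref{second} applies at every point of $Z$.

Choose $H_1,\dots,H_r\in S_\delta$ such that the differentials of the $\phi_{H_i}$ at $F$ form a basis of the span of all the $d\phi_H$. Then
\begin{equation}\label{r}
r=\operatorname{codim}Z-\dim K .
\end{equation}
The germ $W=\{\phi_{H_1}=\dots=\phi_{H_r}=0\}$ is smooth, contains $V_\lambda$, and has the same tangent space at $F$. Let $\m$ be the maximal ideal of its local ring. The ideal $\p$ is generated by $\dim K$ local coordinates, and
$$\p^s/\m\p^s=\Sym^sK^* .$$

Let $H\in J_\delta$. By (\ref{M1}), both $\phi_H$ and $d\phi_H$ vanish at every point of $Z$. Hence $\phi_H|_W\in\p^2$. Since $d\phi_H$ is zero at $F$ in the ambient space, the quadratic part of $\phi_H|_W$ is the restriction of $\frac12M_2(H,\cdot)$ to $T_FW$. Let $\B'\subset\B\cap\p^2$ be the ideal generated by these periods. Theorem \ref{second} says that the image of $\B'$ in $\p^2/\m\p^2$ is $\mathcal Q$.

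(a) If the forms in $\mathcal Q$ have no common non-trivial zero, then $\mathcal Q\cdot\Sym^{s-2}K^*=\Sym^sK^*$ for large $s$. This means that
$$\p^s=\p^{s-2}\B'+\m\p^s .$$
By the Nakayama lemma, $\p^s=\p^{s-2}\B'\subset\B$.

(b) If $\dim K$ is constant, then at every $F'\in Z$ the spaces $T_{F'}V_\lambda\subset T_{F'}W$ have the same dimension. So the elements of $\B$ vanish along $Z$ together with their differentials, and $\B\subset\p^2$. If $\mathcal Q=\Sym^2K^*$, the argument of (a) works with $s=2$ and gives $\p^2\subset\B$. \qed

\section{Hodge loci}\label{final}

\begin{proof}[Proof of Theorem \ref{general}]
The restriction $F\mapsto(P_a,L_{ij})|_{\Pi_0}$ is linear and surjective on $J_d$. Among the pairs $(P,L)$ on $\Pi_0$ with $P$ a regular sequence, consider those for which $\Delta:(R_0)_e\to(R_0)_d$ has maximal rank. They form a Zariski open set, over which $K$ is a vector bundle. On this set the conditions on $\mathcal Q$ in Theorem \ref{ideal} are open. It is therefore enough to check these conditions on one example, and we always take $P_a=u_a^{d-1}$.

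If $K=0$, then $V_\lambda=Z$ by Theorem \ref{ideal}. This holds for every $X$ if $e<0$.

Suppose that $e\ge0$ and $\delta\ge d$. Let $\ell=\sum u_a$, and let $L$ be $\ell^{d-2}$ times the identity matrix, so that $\Delta=\ell^{d-e}$. The ring $R_0$ is the cohomology ring of $(\P^{d-2})^n$. By the hard Lefschetz theorem, multiplication by $\ell^{\delta-e}$ is injective on $(R_0)_e$. Hence so is multiplication by $\Delta$, and $K=0$.

It remains to treat $e\ge0$, $1\le\delta<d$. Since $\delta-d=(k-1)(d-2)-4$, the pair $(k,d)$ is one of
$$(1,d)\ \text{with}\ d\ge5,\quad(2,4),\quad(2,5),\quad(3,3),\quad(4,3).$$
The inequality $e\ge0$ means that $c=1$, or $c=2$ and $d\le4$, or $c=d=3$. This leaves exactly the triples in the table.

Examples for all of them are given in the Appendix. Except for $(3,3,2)$ they have $\mathcal Q=\Sym^2K^*$. So $\B=\p^2$, and the multiplicity is $1+\dim K$, as stated.

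For $(3,3,2)$ we have $\dim K=2$, and the two forms $M_2(w_1,\cdot)$, $M_2(w_2,\cdot)$ have no common non-trivial zero. Hence $(V_\lambda)_{\rm red}=Z$. Here $\delta=1$, and (\ref{codim}), (\ref{r}) give $r=(4+4-0)-2=6$. Thus $H_1,\dots,H_6,w_1,w_2$ is a basis of $S_1$, and $\B=(\phi_{w_1},\phi_{w_2})$ is a complete intersection. On a surface in $W$ transversal to $Z$, its generators define two curves with double points and no common tangent. Their intersection number is $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $e=0$, so $\dim K\le1$.

(a) If $\dim V_\lambda>\dim Z$, then $V_\lambda=W$ is smooth of dimension $\dim Z+1$. The same then holds at all nearby points of $Z$. Among them are general points, and this contradicts Theorem \ref{general}.

(b) For $k=3,4$ the socle degree of $R_0$ is $\delta\le2$. So $(R_0)_3=0$, and $K=\C$ for every $X$. Take $g=1$ in (\ref{sigma}). If $\Delta|_{\Pi_0}\ne0$, then some linear form $\sigma_a$ is non-zero. It is also non-zero in $R_0$, whose relations are quadratic. Hence $\mathcal Q=\Sym^2K^*$ and $\B=\p^2$.

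(c) For $k=3$ there is a single variable $u$ and a single variable $w$. We have $\operatorname{codim}Z=8$ and $r=7$, so $H_1,\dots,H_7,w$ is a basis of $S_1$. Write $\p=(\varepsilon)$. Then $\B$ is generated by $\phi_w=\varepsilon^2\psi$, for some function $\psi$ on $W$.

For $F'\in Z$, let $p\neq 0$ be the coefficient of $wu^2$ in $F'$, and let $D$ be the determinant of the matrix of coefficients of the monomials $x_iy_ju$. On $\Pi_0$ we have $P=pu^2$ and $\Delta=Du^3$. Complete $\varepsilon$ to local coordinates on $W$. At $F'$ the vector $\partial/\partial\varepsilon$ corresponds to a number $g\ne0$, which is holomorphic in $F'$ by (\ref{g}). Then $\sigma=gDu/p$, and (\ref{M2a}) gives
\begin{equation}\label{psi}
\psi|_Z=\frac{\mu(1+\mu)}2\,\frac{g^2}{p^2}\,D .
\end{equation}

The nine entries of the determinant $D$ are independent linear coordinates on $Z$, and the determinantal hypersurface is reduced and normal. So if $D(F)=0$, the germ of $D$ at $F$ is irreducible. By (\ref{psi}), $\psi$ is then an irreducible non-unit which is not divisible by $\varepsilon$. The components of $V_\lambda$ are $\{\varepsilon^2=0\}$ and $\{\psi=0\}$.
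\end{proof}

\noindent{\bf The Fermat point.} With the planes of \cite{M1,M2}, the Fermat cubic has the form $F_1(x,y)+F_2(u,w)$, and $P_a|_{\Pi_0}$ is a non-zero multiple of $u_a^2$.

For $k=3$ all entries of $D$ vanish at $F$. By (\ref{psi}), $\B$ is generated by a non-zero function of order at most five.

For $k=4$ write $\phi_{x_1y_1}=\varepsilon^2\psi$ on $W$. By (\ref{M2b}), $\psi|_Z$ is a unit times $\rho_0(C_{11})$. Along the line $F+s(x_2y_2u_1+x_3y_3u_2)$ we have $C_{11}|_{\Pi_0}=s^2u_1u_2$. So $\B$ contains a non-zero function of order at most four.

The computations to higher order in \cite{M2} are made in a slice transversal to $Z$, and do not conflict with this. Such a slice meets $W$ in a curve, which can lie in another component of $V_\lambda$.

\begin{proof}[Proof of Theorem \ref{embedded}]
Here $e=2$, $\Delta=L_{11}$ and $C_{11}=1$. The hypotheses imply that $g^2\ne0$ in $R_0$ for every non-zero quadratic form $g$. So the forms in $\mathcal Q$ have no common non-trivial zero, and $(V_\lambda)_{\rm red}=Z$ by Theorem \ref{ideal}(a).

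By Theorem \ref{general}, $V_\lambda$ is reduced at the general point of $Z$. Hence it has an embedded component through $F$ exactly when it is non-reduced at $F$. This happens if and only if $K\ne0$, which is the stated condition. If $F=F_1(x,y)+F_2(u,w)$, then $L_{11}|_{\Pi_0}=0$ and $K=(R_0)_2\neq0$.
\end{proof}

\section{Appendix}

These are the examples used in the proof of Theorem \ref{general}, labelled by $(k,d,c)$. All forms are restricted to $\Pi_0$, and $P_a=u_a^{d-1}$. In each example $\Delta:(R_0)_e\to(R_0)_d$ is onto, and $g$ is the general element of $K$. The products $g\sigma_a$ and $g^2$ are computed in $R_0$.

We use the following fact. On the plane $\alpha_1+\alpha_2+\alpha_3=0$, each of the triples
$$\alpha_1^2,\ \alpha_2^2,\ \alpha_3^2\qquad\text{and}\qquad\alpha_1\alpha_2,\ \alpha_1\alpha_3,\ \alpha_2\alpha_3$$
is a basis of the space of quadratic forms.

\medskip
\noindent{\bf Examples with $\dim K=1$.}
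\begin{itemize}
\item $(3,3,3)$, $(4,3,3)$, $(2,4,2)$. Take $L$ equal to $u_1^{d-2}$ times the identity matrix. Then $\Delta=u_1^d$, $g=\alpha$, $\sigma_1=\alpha u_1$ and $g\sigma_1=\alpha^2u_1$.
\item $(1,d,1)$, $d\ge5$. Take $L=u_1^{d-2}$. Then $g=\alpha u_1^2$, $\sigma_1=\alpha u_1$ and $g\sigma_1=\alpha^2u_1^3\neq0$.
\item $(2,5,1)$. Take $L=u_1^3+u_2^3$. Then $g=\alpha u_1u_2$, $\sigma_1=\alpha u_2$ and $g\sigma_1=\alpha^2u_1u_2^2$.
\end{itemize}

\noindent{\bf Examples with $\dim K=2$.}
\begin{itemize}
\item $(2,4,1)$. Take $L=u_1u_2$. Then $g=\alpha_1u_1^2+\alpha_2u_2^2$, $\sigma_1=\alpha_1u_2$, $\sigma_2=\alpha_2u_1$, and
$$g\sigma_1=\alpha_1^2u_1^2u_2,\qquad g\sigma_2=\alpha_2^2u_1u_2^2,\qquad g^2=2\alpha_1\alpha_2u_1^2u_2^2 .$$

\item $(3,3,1)$. Take $L=u_1+u_2+u_3$. Then $g=\alpha_1u_2u_3+\alpha_2u_1u_3+\alpha_3u_1u_2$ with $\sum\alpha_i=0$, and
$$\sigma_1=\alpha_3u_2+\alpha_2u_3,\qquad g\sigma_1=2\alpha_2\alpha_3\,u_1u_2u_3 .$$
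The other two products follow by symmetry.

\item $(4,3,1)$. Take $L=u_1+u_2+u_3+u_4$. Then
$$g=\alpha_1(u_1u_2+u_3u_4)+\alpha_2(u_1u_3+u_2u_4)+\alpha_3(u_1u_4+u_2u_3)$$
with $\sum\alpha_i=0$, and $\sigma_1=\alpha_1u_2+\alpha_2u_3+\alpha_3u_4$. The coefficients of $u_1u_2u_3$, $u_1u_2u_4$, $u_1u_3u_4$ in $g\sigma_1$ are $2\alpha_1\alpha_2$, $2\alpha_1\alpha_3$, $2\alpha_2\alpha_3$.

\item $(4,3,2)$. Take
$$L=\begin{pmatrix}u_1+u_3&u_3\\u_3&u_2+u_3\end{pmatrix},\qquad\Delta=u_1u_2+u_1u_3+u_2u_3 .$$
Then $g=\sum\alpha_iu_i$ with $\sum\alpha_i=0$, and $\sigma_1=\alpha_1(u_2+u_3)$. The coefficient of $u_1u_2$ in $g\sigma_1$ is $\alpha_1^2$. By symmetry $\mathcal Q$ also contains $\alpha_2^2$ and $\alpha_3^2$.

\item $(3,3,2)$. Take $L=\operatorname{diag}(u_1,u_2)$. Then $g=\alpha_1u_1+\alpha_2u_2$, $\sigma_1=\alpha_1u_2$, $\sigma_2=\alpha_2u_1$, and
$$g\sigma_1=\alpha_1^2u_1u_2,\qquad g\sigma_2=\alpha_2^2u_1u_2 .$$
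\end{itemize}

\end{document}
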